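# A Sum Rule for Axion Emission from Strings and the $N_\mathrm{DW}=1$ QCD Axion Mass Window

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive a sum rule for the spectrum of axions radiated by cosmic strings and apply it to the post-inflationary Peccei–Quinn scenario. It holds for Nambu–Goto strings of arbitrary shape whose left- and right-movers are statistically independent and isotropic. The sum rule ties the infrared cutoff of the spectrum to its index $q$, two quantities that have so far been extrapolated separately. The number of axions emitted per unit time and string length is then at most $\pi^2qf_a^2/16$, with no enhancement by the string tension when $q>1$. With no free parameter, the sum rule also reproduces the cutoff measured in simulations. For $q\le2$, which we prove for two broad classes of random strings, realignment and string scaling saturate the dark matter density at an axion mass of at most 0.14 meV. Power-law spectra give 0.07–0.14 meV, to be compared with previous results of 0.50 meV and 0.095–0.45 meV. A second bound, valid for arbitrary string motion in the expanding Universe, independently disfavors the spectrum behind the 0.50 meV estimate. Axions from the final collapse of the string-wall network add to this contribution and are not constrained by our analysis.

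## 1. Introduction

The QCD axion (Peccei & Quinn 1977; Weinberg 1978; Wilczek 1978) accounts for the absence of strong CP violation and may constitute the dark matter (DM). When the Peccei–Quinn (PQ) symmetry is broken after inflation, cosmic strings form and radiate axions (Davis 1986). Requiring that these do not exceed the observed DM density sets the lower end of the axion mass window.

The calculation involves $\ell\equiv\log(m_r/H)\approx65$, where $m_r$ is the inverse string width and $H$ the Hubble rate. Simulations reach $\ell\lesssim10$. They describe the emission spectrum by a power law $k^{-q}$ above a cutoff $k=x_0H$, and the fitted parameters are then extrapolated.

Using the simulations of Gorghetto et al. (2018, 2021; hereafter GHV), in which $q$ grows with $\ell$, Hoof et al. (2021; hereafter HRM) inferred a DM mass of 0.50 meV with a 95% interval of $[0.48,0.52]$ meV. Larger simulations have not converged since. Kim et al. (2024) obtain 0.4–0.5 meV. Benabou et al. (2024) find $q\approx1$ and 0.045–0.065 meV from the scaling regime. Saikawa et al. (2024) cannot decide between $q=1$ and $q>1$ and quote 0.095–0.45 meV. The parametric model of Battye et al. (2026a) likewise identifies the spectrum as the key uncertainty.

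There are earlier indications that the parameters of the spectrum are not independent. Dine et al. (2021) argued on general grounds that the large string tension should not enhance the number of low-momentum axions. Battye & Shellard (1994) identified a back-reaction scale that decreases with the tension, and Buschmann et al. (2022) proposed $x_0\propto\sqrt\xi$, where $\xi$ measures the string density. Closest to our approach, Kim & Son (2024) related $q$ to the spectral index of small fluctuations on almost straight strings. To our knowledge, no relation fixing the normalization of the spectrum has been given.

In this work we derive such a relation without expanding in the amplitude of the fluctuations, and turn it into an upper limit on the axion number. Two ingredients are known. The radiation amplitude factorizes into left- and right-movers (Burden 1985; see Polchinski & Rocha 2007 for long strings). The factors are the classical oscillators of Del Giudice et al. (1972) and obey the light-cone mass-shell condition (Goddard et al. 1973). Averages over such oscillators have been used for thermal fundamental strings (Amati & Russo 1999; Damour & Veneziano 2000). What we add is the sum rule for the observable spectrum, the bounds that follow from it, and their application to the mass window.

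Section 2 collects the properties of axion strings that we need. In Sec. 3 we derive the sum rule and the bounds and discuss their assumptions. Section 4 fixes the parameters and compares the sum rule with published simulations. We present the mass window in Sec. 5 and conclude in Sec. 6.

## 2. Axion string properties

We consider domain wall number $N_\mathrm{DW}=1$ during radiation domination, with scale factor $R\propto\eta$ in conformal time $\eta$. In the parameterization of GHV and HRM, the energy density of strings is

$$\rho_\mathrm{s}=\frac{\mu\tilde\xi}{t^2},\qquad \mu=\pi f_a^2\tilde\ell,\qquad \tilde\ell\equiv\ell-\tfrac12\log(4\pi\xi),\qquad\tilde\xi\equiv\gamma_1\xi .\tag{1}$$

Here $f_a$ is the decay constant, $\xi/t^2$ is the string length per volume, and $\gamma_1\approx1.3$. Thus $\tilde\xi/t^2$ is the density of invariant length, i.e. of energy divided by tension. Scaling requires the strings to lose energy at the rate $\Gamma\simeq2H\rho_\mathrm{s}$. The instantaneous spectrum $F$ is defined by

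$$\frac{\partial\Gamma}{\partial k_\mathrm{phys}}=\frac{\Gamma}{H}F(x),\qquad x\equiv\frac{k_\mathrm{phys}}{H},\qquad\int\mathrm dx\,F=1 .\tag{2}$$

Outside the string cores, the gradient $D_\mu=\partial_\mu\theta$ of the axion angle is single-valued. For thin strings at comoving positions $\mathbf X(\eta,\sigma)$, the field equation and the winding condition read

$$\partial_\eta(R^2D_0)=R^2\,\nabla\!\cdot\!\mathbf D,\qquad\partial_\eta\mathbf D-\nabla D_0=2\pi\mathbf j,\qquad\mathbf j\equiv\int\mathrm d\sigma\,(\dot{\mathbf X}\times\mathbf X')\,\delta^3(\mathbf x-\mathbf X).\tag{3}$$

This is equivalent to the Kalb–Ramond description (Vilenkin & Vachaspati 1987), which has recently been validated against field theory simulations of loops (Battye et al. 2026b).

For a comoving Fourier mode $\mathbf k$, define $j_\parallel=\hat{\mathbf k}\cdot\mathbf j$, $\psi=R\,\hat{\mathbf k}\cdot\mathbf D/(ik)$ and $\Pi=RD_0+\psi/\eta$. Since $\partial_\eta^2R=0$, Eq. (3) becomes

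$$\partial_\eta\psi=\Pi+\frac{2\pi Rj_\parallel}{ik},\qquad\partial_\eta\Pi=-k^2\psi+\frac{2\pi Rj_\parallel}{ik\eta}.$$

The combination $\beta\equiv\Pi-ik\psi$ determines the axion number $N$ and obeys

$$\partial_\eta\beta=-ik\beta-2\pi R\left(1+\frac{i}{k\eta}\right)j_\parallel,\qquad N=f_a^2\int\frac{\mathrm d^3k}{(2\pi)^3}\frac{|\beta|^2}{2k}.\tag{4}$$

The tension does not appear in Eq. (4). It can affect the emission only through the shape and motion of the strings.

## 3. The QCD axion relic density

### 3.1. From axion number to relic density

At high temperature the axion mass is $m_a(T)=m_{a,0}(T_\chi/T)^{p/2}$, with $m_{a,0}=\sqrt{\chi_0}/f_a$. We define $t_*$ by $m_a(T_*)=H_*$ and write the number density, referred to that time, as

$$n_a=Kf_a^2H_*,\qquad K=K_\mathrm{re}+K_\mathrm{str}.$$

The two terms come from realignment and from string emission up to $t_*$. With $g$ relativistic degrees of freedom and conserved entropy, the late-time ratio of axion energy density to entropy density is

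$$\frac{\rho_a}{s}=\sqrt{\frac{45}{8\pi^2g}}\;\frac{K\chi_0}{m_{a,0}\,\bar m_\mathrm{Pl}T_*},\qquad T_*^{2+p/2}=\sqrt{\frac{90}{\pi^2g}}\;m_{a,0}\,\bar m_\mathrm{Pl}T_\chi^{p/2}.\tag{5}$$

Let $\nu f_a^2$ be the number of axions emitted per unit time and invariant length. For constant $\nu$,

$$n_a^\mathrm{str}(t_*)=\int^{t_*}\!\mathrm dt\left(\frac{t}{t_*}\right)^{3/2}\frac{\nu f_a^2\tilde\xi}{t^2}\qquad\Rightarrow\qquad K_\mathrm{str}\simeq4\nu\tilde\xi_* .\tag{6}$$

The last step neglects the logarithmic growth of $\xi$. It becomes an upper bound if $\xi$ is non-decreasing and $\nu$ is replaced by its maximum.

From Eqs. (1) and (2), $\nu=2\pi\tilde\ell\int F\,\mathrm d\log x$. If the spectrum stays peaked at fixed $x$, then $\nu$ grows in proportion to the tension. This is the origin of the large masses quoted in Sec. 1, and we now test whether strings can radiate in this way.

### 3.2. Axion emission from a single string

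Well inside the horizon we can set $R=1$ and $\eta=t$, and drop the term $i/k\eta$ in Eq. (4). At leading order in $1/\ell$, the string follows the Nambu–Goto equations (Dabholkar & Quashnock 1990). A closed string of invariant length $L$ is given in its rest frame by

$$\mathbf X=\tfrac12\left[\mathbf a(u)+\mathbf b(v)\right],\qquad u=t-\sigma,\quad v=t+\sigma,\qquad|\mathbf a'|=|\mathbf b'|=1,$$

where $\mathbf a$ and $\mathbf b$ have period $L$. Long strings are obtained for $L\to\infty$.

The source has period $L/2$, so $j_\parallel=\sum_nj_ne^{-i\omega_nt}$ with $\omega_n=4\pi n/L$. Over a long time $\Delta t$, Eq. (4) gives

$$|\beta|^2=(2\pi)^3\,\Delta t\sum_n|j_n|^2\,\delta(k-\omega_n).$$

The power in the $n$th harmonic is therefore $P_n=\tfrac12f_a^2\omega_n^2\int\mathrm d\Omega\,|j_n|^2$.

We have $\dot{\mathbf X}\times\mathbf X'=\tfrac12\mathbf a'\times\mathbf b'$ and $\mathrm dt\,\mathrm d\sigma=\tfrac12\mathrm du\,\mathrm dv$, and one period corresponds to $0\le u,v\le L$. Hence $j_n=\tfrac L2\,\hat{\mathbf k}\cdot(\mathbf A_n\times\mathbf B_n)$ and

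$$P_n=2\pi^2f_a^2n^2\int\mathrm d\Omega\,\big|\hat{\mathbf k}\cdot(\mathbf A_n\times\mathbf B_n)\big|^2,\qquad\mathbf A_n\equiv\frac1L\int_0^L\mathrm du\;\mathbf a'_\perp\,e^{i\omega_n(u-\hat{\mathbf k}\cdot\mathbf a)/2}.\tag{7}$$

The symbol $\perp$ denotes the part orthogonal to $\hat{\mathbf k}$, and $\mathbf B_n$ is defined from $\mathbf b$ in the same way.

The total weight of the $\mathbf A_n$ does not depend on the shape of the string. To see this, introduce

$$\tau(u)=\tfrac12(u-\hat{\mathbf k}\cdot\mathbf a),\qquad z\equiv\frac{\mathrm d\tau}{\mathrm du}=\tfrac12(1-\hat{\mathbf k}\cdot\mathbf a').$$

For all but countably many directions, $z>0$ almost everywhere. Then $\tau$ is a valid integration variable, and it advances by $L/2$ around the string. In this variable, $2\mathbf A_n$ is the $n$th Fourier coefficient of the real periodic function $\mathbf a'_\perp/z$. The constraint $|\mathbf a'|=1$ implies $|\mathbf a'_\perp|^2=4z(1-z)$, so Parseval's theorem gives

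$$4\sum_{n\in\mathbb Z}|\mathbf A_n|^2=\frac2L\int_0^L\mathrm du\,\frac{|\mathbf a'_\perp|^2}{z}=\frac8L\int_0^L\mathrm du\,(1-z)=4 .$$

Since $\mathbf A_0=0$ and $\mathbf A_{-n}=\mathbf A_n^*$, we obtain the mass-shell condition in the form

$$\sum_{n\ge1}|\mathbf A_n|^2=\sum_{n\ge1}|\mathbf B_n|^2=\frac12 .\tag{8}$$

### 3.3. The sum rule

By a *population* we mean an ensemble of strings of length $L$ in which $\mathbf a$ and $\mathbf b$ are independent, with distributions that are invariant under rotations and reflections. The distributions are otherwise arbitrary. In particular, they need not be Gaussian and may contain kinks and cusps.

Symmetry under rotations and reflections that fix $\hat{\mathbf k}$ implies

$$\langle A_n^iA_n^{j*}\rangle=\tfrac14r_n^A\,\delta^{ij}$$

in the transverse plane, with $r_n^A$ independent of $\hat{\mathbf k}$, and similarly for $\mathbf B_n$. Equation (8) then says $\sum_nr_n^A=\sum_nr_n^B=1$. By independence,

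$$\left\langle|A_n^1B_n^2-A_n^2B_n^1|^2\right\rangle=\tfrac18r_n^Ar_n^B .$$

From now on $P_n$ denotes the mean power, which by Eq. (7) is

$$P_n=\pi^3f_a^2\,n^2r_n^2,\qquad r_n\equiv\sqrt{r_n^Ar_n^B}.\tag{9}$$

The Cauchy–Schwarz inequality gives $\sum_nr_n\le1$, which is the sum rule

$$\boxed{\;\sum_{n\ge1}\frac{\sqrt{P_n}}{n}\le\pi^{3/2}f_a\;}\tag{10}$$

Equality holds when left- and right-movers have the same statistics.

For long strings the harmonics are dense. The power per unit length and momentum is $P_n/4\pi=\pi^2f_a^2w^2/4$, where $w\equiv nr_n$ and $\sum_nr_n\to\int w\,\mathrm d\log k$. Suppose that the network consists of one population of long strings with equal statistics for both movers. We call this a *homogeneous network*. Equations (1) and (2) then give

$$F=\frac{\pi w^2}{8\tilde\ell},\qquad\int\frac{\mathrm dx}{x}\sqrt{F(x)}=\sqrt{\frac{\pi}{8\tilde\ell}}\;.\tag{11}$$

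A spectrum of fixed shape and position cannot satisfy Eq. (11) as $\tilde\ell$ grows.

### 3.4. Axion number from string scaling

A population emits $\sum_nP_n/\omega_n$ axions per string and unit time, so that

$$\nu=\frac{\pi^2}{4}\sum_{n\ge1}n\,r_n^2\;\xrightarrow{\;L\to\infty\;}\;\frac{\pi^2}{4}\int w^2\,\mathrm d\log k .\tag{12}$$

Because $\int w\,\mathrm d\log k\le1$, a large $\nu$ requires a narrow spectral line. Such lines can be constructed: traversing the same loop many times increases $\nu$ without limit. Some condition on the shape is therefore necessary, and either of the following two suffices.

**Limited fall-off.** Suppose that the spectrum nowhere falls faster than $n^{-q}$, i.e. $P_m\ge P_n(n/m)^q$ for all $m>n$. Then $r_m\ge r_n(n/m)^{1+q/2}$. Let $\Sigma_n=\sum_{m\ge n}r_m$. The trapezoidal rule overestimates the integral of a convex function, so

$$\Sigma_n-\frac{r_n}{2}\ge r_n\int_n^\infty\mathrm dm\left(\frac nm\right)^{1+q/2}=\frac{2nr_n}{q}.$$

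It follows that

$$\Sigma_n^2-\Sigma_{n+1}^2=2r_n\left(\Sigma_n-\frac{r_n}2\right)\ge\frac{4nr_n^2}{q}.$$

Summing over $n$ and using $\Sigma_1\le1$ yields

$$\boxed{\;\nu\le\frac{\pi^2q}{16}\;}\tag{13}$$

If the condition holds only up to a cutoff $n_c$, we apply the argument to the spectrum continued as $n^{-q}$ beyond it. This raises $\Sigma_1$ by at most $2n_cr_{n_c}/q$. For a cutoff at the core scale, both this term and the number of axions above the cutoff are negligible.

**Limited rise.** Suppose instead that the spectrum nowhere rises faster than $n^2$, which is the behavior of a random walk at long wavelengths. It may then fall arbitrarily fast. Now $r_n$ is non-increasing, so $S_n\equiv\sum_{m\le n}r_m\ge nr_n$ and

$$S_n^2-S_{n-1}^2=r_n(2S_n-r_n)\ge(2n-1)\,r_n^2 .$$

Summing over $n$ and using $\sum_nr_n^2\le r_1$ gives

$$\nu\le\frac{\pi^2}{8}(1+r_1).\tag{14}$$

For long strings $r_1\to0$, while $r_1\le1$ for any loop.

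Cusps, kinks and kink collisions give the asymptotic indices $q=4/3$, $5/3$ and $2$ (e.g. Auclair et al. 2020). In the Appendix we prove that the fall-off condition holds with $q=2$ at all momenta for two broad classes of long random strings. We thus adopt $\nu\le\pi^2/8$, which for long strings also follows from Eq. (14) with no assumption on $q$.

This limit carries over to any incoherent mixture of populations that satisfy it, whatever the distribution of loop sizes. Motion of a loop with Lorentz factor $\gamma$ reduces its rate by $\gamma$ and increases its invariant length by $\gamma$, and so only lowers $\nu$. Equation (6) then gives

$$K_\mathrm{str}\le\frac{\pi^2}{2}\,\tilde\xi_* .\tag{15}$$

Neither the tension, the cutoff $x_0$ nor the relation $\Gamma\simeq2H\rho_\mathrm{s}$ enters this result.

For a homogeneous network we can go further and solve for the spectrum. Take the ansatz of HRM, $F\propto x^{-q}$ for $x_0<x<e^\ell$, and let $\Lambda\equiv\ell-\log x_0$. Normalizing $F$ and imposing Eq. (11) gives

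$$x_0=\frac{32\tilde\ell}{\pi q^2}\,\frac{(q-1)\left(1-e^{-q\Lambda/2}\right)^2}{1-e^{-(q-1)\Lambda}},\qquad\nu=\frac{\pi^2q}{16}\coth\frac{q\Lambda}{4}.\tag{16}$$

At large $\Lambda$ this saturates Eq. (13), so the constant there cannot be improved. For $q=1$ the cutoff tends to $32/\pi\approx10$, independently of the tension. For $q>1$ it grows in proportion to $\tilde\ell$, which cancels the enhancement of the axion number.

If the sharp cutoff is replaced by a rise $F\propto x^{q'}$, the peak value of $w$ is $qq'/[2(q+q')]$, and Eq. (12) gives

$$\nu=\frac{\pi^2}{16}\,\frac{qq'}{q+q'} .\tag{17}$$

### 3.5. Emission near the Hubble scale

The spectrum of HRM peaks at $x\approx8$, where expansion and reconnections matter. One might suspect that these effects allow the strings to evade the sum rule by a large factor. We therefore derive a second bound directly from Eq. (4), without using the string equations of motion.

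We assume only that, at each time, the network can be divided into pieces of invariant length at most $\lambda/H$ whose contributions to $j_\parallel$ are not positively correlated. A string element of invariant length $\mathrm dL$ has

$$|\dot{\mathbf X}\times\mathbf X'|\,\mathrm d\sigma=|\dot{\mathbf X}|\sqrt{1-|\dot{\mathbf X}|^2}\;\mathrm dL\le\tfrac12\,\mathrm dL .$$

By the Cauchy–Schwarz inequality, a piece of comoving invariant length $L_i\le\lambda\eta$ thus contributes at most $L_i^2/12$ to the angular average of $|j_\parallel|^2$. The comoving length density is $4\tilde\xi/\eta^2$, so in a volume $V$

$$\frac{\langle|j_\parallel|^2\rangle}{V}\le\frac{\lambda\tilde\xi}{3\eta}.$$

We now integrate Eq. (4) and apply Minkowski's inequality, which allows the source to stay perfectly in phase with the wave at all times. The initial value at the PQ transition is negligible. For non-decreasing $\tilde\xi$,

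$$\sqrt{\frac{\langle|\beta|^2\rangle}{V}}\le2\pi R\sqrt{\frac{\lambda\tilde\xi}{3}}\int_0^\eta\frac{\mathrm d\eta'}{\eta}\sqrt{\eta'}\left(1+\frac1{k\eta'}\right)=\frac{4\pi R}{3}\sqrt{\frac{\lambda\tilde\xi\eta}{3}}\left(1+\frac3x\right),$$

where $x=k\eta$. Using $RH=1/\eta$, the accumulated number spectrum obeys

$$\frac{\mathrm dK_\mathrm{str}}{\mathrm d\log x}=\frac{k^2\langle|\beta|^2\rangle}{4\pi^2VR^3H}\le\frac4{27}\,\lambda\tilde\xi\,(x+3)^2 .\tag{18}$$

On the other hand, integrating Eq. (2) over time gives, at leading order in $1/\ell$,

$$\frac{\mathrm dK_\mathrm{str}}{\mathrm d\log x}=\frac{8\pi\tilde\xi\tilde\ell}{x}\int_0^xF\,\mathrm dx' .$$

The fraction of the power emitted below $x$ is therefore limited by

$$\int_0^xF\,\mathrm dx'\le\frac{\lambda\,x\,(x+3)^2}{54\pi\tilde\ell}.\tag{19}$$

At fixed $x$ and $\lambda$, this fraction vanishes for large tension.

### 3.6. Assumptions and limitations

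Equations (10), (13) and (14) are exact statements about the populations defined above. Their application to a cosmological network rests on the following assumptions, which we have not derived from the field theory.

First, the strings move freely while they emit. We expect corrections of order $1/\ell$ from back-reaction and of order $\sqrt\xi/x$ from reconnections and expansion. These are small for the power law that saturates Eq. (15), for which $x_0\approx160$. They need not be small for $q\approx1$. Equation (19) rules out tension-enhanced emission at small $x$, but it is too weak to exclude corrections of order one to $K_\mathrm{str}$.

Second, different strings radiate incoherently, and the two movers are independent. Expansion correlates them to some degree. Radiation-era Nambu–Goto simulations find $\langle\dot{\mathbf X}^2\rangle\approx0.4$ (Blanco-Pillado et al. 2011), which corresponds to $\langle\mathbf a'\cdot\mathbf b'\rangle\approx-0.2$ at coincident points. We have not computed the resulting correction.

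Third, the shape condition must hold for each population separately. Loops that satisfy only the rise condition may exceed $\pi^2/8$ by up to a factor of two. The equalities (11), (16) and (17) also require a homogeneous network, so they are less robust than the upper limit.

Finally, our derivation concerns massless axions. Like the GHV-based result of HRM, it does not include the collapse of the string-wall network.

## 4. Parameter estimates

### 4.1. QCD axion and string network

To isolate the effect of the sum rule, we keep the central values of HRM:

$$\chi_0^{1/4}=75.43\ \mathrm{MeV},\quad T_\chi=143.7\ \mathrm{MeV},\quad p=7.75,\quad m_r=f_a,\quad\xi=-1.618+0.2428\,\ell .$$

We set $g=80$; the inferred mass scales only as $g^{-0.35}$. For $m_{a,0}=100\ \mu\mathrm{eV}$, Eq. (5) gives $T_*=1.91$ GeV. The observed $\Omega_\mathrm{c}h^2=0.12$ corresponds to $\rho_a/s=4.37\times10^{-10}$ GeV and is reached for

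$$m_{a,0}=100\ \mu\mathrm{eV}\left(\frac{K}{74.4}\right)^{0.855}.\tag{20}$$

Realignment alone gives $28\ \mu\mathrm{eV}$ (Borsanyi et al. 2016), which fixes $K_\mathrm{re}=16.8$.

Over the masses of interest, $\xi_*$ varies by about 2%. We therefore use $\ell_*=64.5$ throughout, so that $\xi_*=14.0$, $\tilde\xi_*=18.2$ and $\tilde\ell_*=61.9$.

### 4.2. Comparison with simulated spectra

The sum rule has no adjustable parameter and can be compared with three published results.

HRM fit the GHV spectra at $\ell=6$, 7 and 7.9. They find $q=0.154+0.103\,\ell$ and a common cutoff $x_0=8.22\pm0.83$. Inserting these values of $q$ into Eq. (16), with $\xi\approx1$, gives

$$x_0=7.7,\qquad8.9,\qquad10.3 .$$

For $q=1$, Benabou et al. (2024) describe their spectra by $(\int F\,\mathrm d\log x)^{-1}\approx8.6\sqrt\xi\,\ell_*$. At their largest simulated density, $\xi=1.29$, this is $9.8\,\ell_*$. Equation (16) gives $32\tilde\ell_*/\pi=10.2\,\tilde\ell_*$.

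Corrections from finite $\ell$ and from the shape of the cutoff could well be tens of percent in both comparisons, so the closeness of the agreement is partly fortuitous. The sum rule nevertheless explains why simulations find $x_0\approx10$: they all have $q\approx1$. This value cannot be carried over to $q>1$.

The third comparison tests the statistical assumptions on Nambu–Goto loops. Their gravitational wave power is (e.g. Blanco-Pillado & Olum 2017)

$$\frac{\mathrm dP_n^\mathrm{GW}}{\mathrm d\Omega}=8\pi G\mu^2n^2\left[|\mathbf A_n|^2|\mathbf B_n|^2+4\,\mathrm{Im}(A_n^1A_n^{2*})\,\mathrm{Im}(B_n^1B_n^{2*})\right].$$

Averaging as in Sec. 3.3 gives $P_n^\mathrm{GW}=8\pi^2G\mu^2n^2r_n^2$. For $P_n^\mathrm{GW}\propto n^{-q}$, the condition $\sum_nr_n=1$ fixes the total power to be

$$\frac{P^\mathrm{GW}}{G\mu^2}=\frac{8\pi^2\zeta(q)}{\zeta(1+q/2)^2}.$$

This equals 48 for $q=2$ and 63 for $q=4/3$. Loops from network simulations give about 50 (Blanco-Pillado & Olum 2017).

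## 5. Results

At $\ell_*$, the fit of HRM has $q=6.8$ and $x_0=8.22$. This corresponds to $\nu\approx40$ and $K_\mathrm{str}\approx2900$. The nonlinear evolution around $t_*$ then reduces the number; by Eq. (20), their mass of 0.50 meV corresponds to $K\approx490$.

This spectrum exceeds the limit $\nu\le\pi^2/8$ by a factor of 33. It also emits 68% of its power below $x=10$, whereas Eq. (19) allows a fraction $0.16\,\lambda$. If correlations extend over the mean string separation, $\lambda=1/(2\sqrt{\xi_*})=0.13$, the allowed fraction is 2%. To evade this bound, the string motion would have to be correlated over at least four Hubble lengths, or about thirty string separations.

Equations (15) and (20) instead give our main result. Under the assumptions of Sec. 3.6, realignment and string scaling saturate the DM density at

$$\boxed{\;K_\mathrm{str}\le90,\qquad m_{a,0}\le0.14\ \mathrm{meV}\;}\tag{21}$$

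Table 1 lists the predictions for a homogeneous network. For $1\le q\le2$ and $q'\ge2$ they span

$$0.07\ \mathrm{meV}\lesssim m_{a,0}\lesssim0.14\ \mathrm{meV}.\tag{22}$$

**Table 1.** Predictions of Eqs. (6), (16) and (20) for a sharp cutoff. The last column uses Eq. (17) with $q'=2$ instead. The entries in parentheses describe a narrow line, which satisfies neither the fall-off condition with $q=2$ nor the rise condition.

| $q$ | $x_0$ | $\nu$ | $K_\mathrm{str}$ | $m_{a,0}/\mu\mathrm{eV}$ | $m_{a,0}/\mu\mathrm{eV}$ for $q'=2$ |
|---|---|---|---|---|---|
| 1 | 10 | 0.62 | 45 | 85 | 67 |
| 4/3 | 118 | 0.82 | 60 | 103 | 74 |
| 2 | 158 | 1.23 | 90 | 136 | 85 |
| 6.8 | (79) | (4.2) | (305) | (350) | 113 |

Going from $q=1$ to $q=2$ now changes the mass by at most a factor of 1.6. The published extrapolations for $q\approx1$ and $q>1$ differ by up to a factor of ten. Our upper limit lies a factor of 3.7 below the result of HRM and a factor of 3.3 below the upper end of Saikawa et al. (2024).

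Equation (16) also limits $q$ from below. Requiring the cutoff to lie inside the horizon, $x_0>1$, gives $q\gtrsim0.94$ at the physical tension.

The range of Benabou et al. (2024) is compatible with Eq. (21). It lies just below Eq. (22), mainly because they scale the cutoff with $\sqrt\xi$, while Eq. (16) has no such factor.

We have not applied a correction for the nonlinear transient. For the power law, the variance of the radiated field is

$$\langle\theta^2\rangle=\int\frac{\mathrm dK_\mathrm{str}}{x}=\frac{q\,K_\mathrm{str}}{2(q+1)\,x_0}.$$

This is 1.1 for $q=1$ and 0.2 for $q=2$, compared with about 160 for the spectrum of HRM. The large amplitudes that drive the transient are thus absent. Any residual suppression of the kind found by GHV would lower the mass further.

The upper limit depends monotonically on the string density. Taking the larger values $\xi_*=15$ (Benabou et al. 2024) and $\gamma_1=1.4$ raises it to 0.15 meV. If $\xi$ instead saturates near 1.2 (Hindmarsh et al. 2020; see also Correia et al. 2026), it drops to 0.04 meV.

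Equation (21) limits the lower end of the mass window that can be inferred from the scaling regime. It is not an upper limit on the true DM mass, because axions are also produced after $t_*$. As a rough indication, we can extend Eq. (15) to the decay time used by HRM, defined by $8f_a^2m_a=\gamma_1\mu/t$, or $m_a/H\approx63$. The comoving number grows in proportion to $R$, so $K_\mathrm{str}$ increases by $63^{2/(p+4)}\approx2$ and the mass becomes 0.23 meV. Wall decays add to this; Benabou et al. (2024) estimate that they could raise their own prediction to about 0.3 meV.

The upper end of the window comes from thermal axions and is unaffected by our analysis.

## 6. Conclusions

The index and the cutoff of the axion spectrum cannot be extrapolated separately. For strings with independent and isotropic left- and right-movers they are linked by the sum rule (10). Unless the spectrum contains narrow lines, the strings emit of order $f_a^2$ axions per unit time and length. Heavier strings must then lose their energy by emitting more energetic axions, at essentially the same rate.

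With the inputs of HRM, the mass at which realignment and string scaling account for the DM moves from 0.50 meV to at most 0.14 meV. Within our assumptions, the scaling regime therefore does not exclude masses between 0.14 and 0.48 meV. Whether $q=1$ or $q>1$ also has much less effect on the mass than previously found.

Existing simulations can test this result by evaluating $\int\sqrt F\,\mathrm d\log x$ as a function of $\ell$. Alternatively, one can measure $r_n^A$, $r_n^B$ and their correlations from the string positions and velocities, which avoids having to separate radiation from the self-field of the strings (Battye et al. 2026a). If these tests succeed, the main remaining uncertainties in the DM mass will be the string density and the collapse of the string-wall network.

## Appendix: The fall-off condition for random strings

For a long string, $w=nr_n^A$ can be written as

$$w(k)=\lim_{L\to\infty}\frac{k}{2\pi L}\left\langle\left|\int_0^L\mathrm du\;\mathbf a'_\perp e^{ik\tau}\right|^2\right\rangle .\tag{A1}$$

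By Eq. (9), the fall-off condition holds with $q=2$ if $kw(k)$ is non-decreasing for both movers. We show this for two classes.

**Kinked strings.** Let $\mathbf a$ consist of straight segments with independent, isotropic directions. Their lengths $l$ are independent of the directions and may follow any distribution with finite mean.

The phases in Eq. (A1) depend only on the lengths and on the values of $z$, which are uniform on $[0,1]$. Averaging over the azimuthal angles around $\hat{\mathbf k}$ therefore removes all cross terms between segments. A single segment contributes $8(1-z)(1-\cos kzl)/(k^2z)$, so

$$kw(k)=\frac{4\langle \mathcal G(kl)\rangle}{\pi\langle l\rangle},\qquad \mathcal G(y)=\int_0^1\mathrm dz\,\frac{1-z}{z}\,(1-\cos yz).$$

Since $\mathcal G'(y)=(y-\sin y)/y^2\ge0$, the claim follows. As a check, $\int_0^\infty\mathrm dy\,\mathcal G(y)/y^2=\pi/4$, which reproduces $\int w\,\mathrm d\log k=1$.

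**Reversible Markov strings.** Let $\mathbf a'(u)$ be an isotropically distributed function of a stationary, ergodic and reversible Markov process in $u$. This includes tangents that diffuse or jump on the unit sphere, as well as models with hidden variables on any number of scales.

Reversibility means that the generator $\mathcal L$ is self-adjoint and non-positive with respect to the stationary measure. In terms of $\tau$, the generator is $\mathcal L/z$, which has the same properties with respect to that measure weighted by $2z$. In the weighted measure, $\mathbf a'_\perp/z$ has zero mean and variance $\langle8(1-z)\rangle=4$.

By the spectral theorem, its autocorrelation is $4\int\mathrm d\varpi(\kappa)\,e^{-\kappa|\tau|}$ for a probability measure $\varpi$ on $\kappa>0$. The range of $\tau$ is $L/2$, so Eq. (A1) gives

$$w(k)=\frac2\pi\int\mathrm d\varpi(\kappa)\,\frac{\kappa k}{\kappa^2+k^2}.$$

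Again $kw(k)$ is non-decreasing. Moreover, $\int w^2\,\mathrm d\log k$ is convex in $w$ and equals $2/\pi^2$ for any single value of $\kappa$. For this class, Eq. (12) therefore gives the stronger limit $\nu\le1/2$.
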